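\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\LG{{\mathbb{LG}}(\wedge^3 V)}
\newcommand\cI{{\mathcal I}}
\newcommand\cO{{\mathcal O}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\hra{\hookrightarrow}
\newcommand\lra{\longrightarrow}
\newcommand\sHom{{\mathcal H}om}
\newcommand\sExt{{\mathcal E}xt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Double Eisenbud-Popescu-Walter sextics:\\
a short proof of O'Grady's theorem}
\author{Claude}
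\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Grady showed that a generic EPW-sextic has a double cover which is an
irreducible symplectic deformation of $(K3)^{[2]}$, and he characterized these
covers among polarized symplectic $4$-folds. We give a short proof of both
results. The characterization follows from Beilinson's spectral sequence and
one observation: a $10$-dimensional subspace of $\wedge^3\CC^6$ defining a
sextic is Lagrangian exactly when the associated cokernel sheaf is isomorphic
to its dual. The deformation type is found by moving the Hilbert square of a
quartic surface. Its image in $\PP^5$ is a quadric, and three intersection
numbers on the symmetric square of a plane quartic show that it cannot remain
one.
\end{abstract}

\section{Introduction}\label{intro}
By an irreducible symplectic manifold we mean a simply connected compact
K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic
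form. In dimension $4$ the first example is the Hilbert square $S^{[2]}$ of a
$K3$ surface $S$. An irreducible symplectic $4$-fold with the same integral
$H^2$ and the same quartic intersection form as $S^{[2]}$ is called a
{\it numerical $(K3)^{[2]}$}. While studying such $4$-folds
O'Grady~\cite{ognum} was led to couples $(X,H)$, with $H$ an ample divisor on
$X$, such that
\begin{equation}\label{twelve}
 \int_X c_1(H)^4=12,\qquad \dim|H|=5
\end{equation}
and such that the following holds.
\begin{itemize}
\item[(a)] For some anti-symplectic involution $\phi$ of $X$ the map
$X\dashrightarrow|H|^{\vee}$ factors as the quotient map
$f\colon X\to Y:=X/\langle\phi\rangle$ followed by an embedding
$Y\hra|H|^{\vee}$.
\end{itemize}
In~\cite{og} he identified these couples with double covers of the sextics of
Eisenbud, Popescu and Walter~\cite{epw}. Our purpose is to give a simpler proof
of that theorem.

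We set up the notation. Let $V$ be a complex vector space of dimension $6$. A
volume form $\vol$ gives the symplectic form
$\sigma(a,b):=\vol(a\wedge b)$ on $\wedge^3V$, and $\LG$ denotes the variety of
Lagrangian subspaces. The spaces $F_v:=v\wedge(\wedge^2V)$, for
$[v]\in\PP(V)$, are the fibers of a Lagrangian sub-bundle
$F\subset\wedge^3V\otimes\cO_{\PP(V)}$ with determinant $\cO_{\PP(V)}(-6)$. For
{\it any} $10$-dimensional subspace $A\subset\wedge^3V$ consider the natural map
\begin{equation}
 \lambda_A\colon F\lra(\wedge^3V/A)\otimes\cO_{\PP(V)}
\end{equation}
and set
\begin{equation}
 Y_A:=\{\det\lambda_A=0\},\qquad \zeta_A:=\coker\lambda_A,\qquad
 \xi_A:=\zeta_A(-3).
\end{equation}
If $\det\lambda_A\neq0$ then $Y_A$ is a sextic and $\xi_A$ is an
$\cO_{Y_A}$-module; we write $\xi_A^{\vee}:=\sHom(\xi_A,\cO_{Y_A})$. The sextic
is an {\it EPW-sextic} when $A$ is Lagrangian. Let $\LG^0\subset\LG$ be the
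Zariski-open set of those $A$ which contain no non-zero decomposable vector and
satisfy $\dim(A\cap F_v)\le2$ for all $[v]$. For such $A$ there is an
isomorphism $\xi_A\cong\xi_A^{\vee}$, unique up to a scalar (see
Section~\ref{covers}). It makes $\cO_{Y_A}\oplus\xi_A$ an algebra, whose
spectrum is the {\it natural double cover} $X_A\to Y_A$. We let $H_A$ be the
pull-back of the hyperplane class.

\begin{thm}[O'Grady, Theorem~1.1 of~\cite{og}]\label{mainthm}
\mbox{}
\begin{itemize}
\item[(1)] Let $X$ be an irreducible symplectic $4$-fold with an ample divisor
$H$ satisfying~\eqref{twelve} and~(a). Then $f\colon X\to Y$ is isomorphic to
$X_A\to Y_A$ for some $A\in\LG^0$.
\item[(2)] For every $A\in\LG^0$ the variety $X_A$ is irreducible symplectic
and deformation equivalent to $(K3)^{[2]}$, and $(X_A,H_A)$
satisfies~\eqref{twelve} and~(a).
\end{itemize}
\end{thm}

In~\cite{og} Item~(1) carries the additional hypothesis that $X$ be a numerical
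$(K3)^{[2]}$; we will not need it.

We compare our argument with the earlier ones. Let $\eta$ be the anti-invariant
part of $f_*\cO_X$. The proof of Item~(1) in~\cite{og} shows that $3H$ is very
ample, deduces that $\eta(3)$ is globally generated, and identifies the kernel
of the evaluation map by Beilinson's spectral sequence; the last two steps are
credited there to A.~Langer. The self-duality of $\eta$ is then lifted to a
symmetric map of resolutions by the method of~\cite{cascat,epw}, this map is
shown to give a Lagrangian embedding of $F$, and the resulting symplectic form
is compared with $\sigma$. We apply the spectral sequence to $\eta(3)$ itself,
as Kapustka~\cite{kap} does for the direct image of $\cO_X(2H)$ when $|H|$
defines a birational morphism. All the later steps are replaced by
Proposition~\ref{selfdual}, which says that any isomorphism
$\xi_A\cong\xi_A^{\vee}$ forces $A$ to be Lagrangian. The same proposition
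constructs the double cover.

As in~\cite{og}, Item~(2) is reduced by Item~(1) to finding one example. The
example used there is Mukai's moduli space of rank-$2$ sheaves on a $K3$
surface of genus $6$, as analyzed in~\cite{oginv}. O'Grady's second proof of
Item~(2)~\cite{ogdc} constructs simultaneous small resolutions of singular
double EPW-sextics and identifies one of them with a Hilbert square. The
description of $X_A$ by conics on Fano $4$-folds~\cite{im} makes use of
Theorem~\ref{mainthm}. Our example is a small deformation of the Hilbert square
of a quartic surface with Beauville's involution~\cite{beaurem}. This
degeneration is known: it appears in the last section of~\cite{og} and was
developed by Ferretti~\cite{fer}, who recognizes the nearby fibers by means of
the classification in~\cite{ognum}. That classification rests on a study of
the Hodge substructures of $H^4$ and of varieties of low degree in $\PP^5$. Our
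second contribution is to replace it by the direct argument of
Claim~\ref{sextic}.

No result on EPW-sextics is assumed. Besides textbook facts such as Bott's
formula, Kodaira vanishing and Serre duality, we use only Beilinson's theorem
and the basic results on symplectic manifolds listed at the beginning of
Section~\ref{proof}.

\section{EPW-sextics}\label{sextics}
Let $Q$ be the tautological quotient bundle on $\PP(V)$. Then
$F\cong(\wedge^2Q)(-1)\cong\wedge^3Q^{\vee}=\Omega^3_{\PP(V)}(3)$. This bundle
has no cohomology, by Bott's formula, and its endomorphisms are
scalars~\cite{beil}. As $F$ is Lagrangian, $\sigma$ gives an exact sequence
\begin{equation}\label{fseq}
 0\to F\lra\wedge^3V\otimes\cO_{\PP(V)}\lra F^{\vee}\to0.
\end{equation}
Dualizing and taking sections we see that
\begin{equation}\label{extend}
 \text{every map $F\to\cO_{\PP(V)}$ is induced by a linear form on
 $\wedge^3V$.}
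\end{equation}

\begin{prp}\label{selfdual}
Let $A\subset\wedge^3V$ be a $10$-dimensional subspace with
$\det\lambda_A\neq0$. Then $\xi_A\cong\xi_A^{\vee}$ if and only if $A$ is
Lagrangian.
\end{prp}
\begin{proof}
Write $\cO=\cO_{\PP(V)}$ and let $A'$ be the $\sigma$-orthogonal of $A$. Apply
$\sHom(\zeta_A,-)$ to $0\to\cO\to\cO(6)\to\cO_{Y_A}(6)\to0$. Since
$\det\lambda_A$ kills $\zeta_A$ we get
$\xi_A^{\vee}(3)\cong\sExt^1(\zeta_A,\cO)$, and the latter sheaf is the
cokernel of the transpose of $\lambda_A$. By means of $\sigma$
and~\eqref{fseq} this transpose is the natural map
$A'\otimes\cO\to(\wedge^3V\otimes\cO)/F$. Hence
\begin{equation}\label{dual}
 \xi_A^{\vee}(3)\cong(\wedge^3V\otimes\cO)/(F+A'\otimes\cO)=\zeta_{A'}.
\end{equation}
If $A'=A$ this is the required isomorphism.

Conversely suppose that $\xi_A\cong\xi_A^{\vee}$, so that
$\zeta_A\cong\zeta_{A'}$. Both $\lambda_A$ and $\lambda_{A'}$ are injective,
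because their cokernels are torsion. Since $F$ has no cohomology,
$H^0(\zeta_A)=\wedge^3V/A$ and $\lambda_A$ is the kernel of the evaluation map
of $\zeta_A$; the same holds for $A'$. Thus there are an isomorphism
$u\colon\wedge^3V/A\to\wedge^3V/A'$ and an automorphism $c$ of $F$, necessarily
a scalar, such that $u\circ\lambda_A=c\lambda_{A'}$. The spaces $F_v$ span
$\wedge^3V$, so $c^{-1}u$ commutes with the projections from $\wedge^3V$. These
projections therefore have the same kernel, i.e.~$A=A'$.
\end{proof}

Next we describe $\lambda_A$ locally when $A$ is Lagrangian; the computation
is that of Section~2 of~\cite{og}. Fix $[v]\in\PP(V)$ and let $W:=A\cap F_v$.
Choose a complement $V_0$ to $\CC v$ in $V$ and a Lagrangian $B$ transversal to
$A$ and $F_v$. For small $w\in V_0$ the Lagrangian $F_{v+w}$ is the graph of a
symmetric map $\psi(w)\colon A\to B\cong A^{\vee}$, and $\psi$ represents
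$\lambda_A$ near $[v]$. The kernel of $\psi(0)$ is $W$. Choosing a complement
to $W$ in $A$ we write
\begin{equation}
 \psi=\begin{pmatrix}P&N\\N^t&D\end{pmatrix},\qquad M:=P-ND^{-1}N^t,
\end{equation}
where $P(0)=0$, $N(0)=0$ and $D$ is invertible. Then $M$ takes values in
$\Sym^2W^{\vee}$ and vanishes at $0$. Row and column operations show that near
$[v]$
\begin{equation}\label{local}
 Y_A=\{\det M=0\},\qquad\xi_A\cong\coker M.
\end{equation}

\begin{prp}\label{transversal}
A Lagrangian $A$ belongs to $\LG^0$ if and only if the differential
$dM\colon V_0\to\Sym^2W^{\vee}$ at $w=0$ is surjective for every $[v]$.
\end{prp}
\begin{proof}
We regard $W$ as a subspace of $\wedge^2V_0$ by writing its elements as
$a=v\wedge\alpha$, $b=v\wedge\beta$. We have
$a+\psi(w)a=(v+w)\wedge\alpha(w)$ with $\alpha(w)\in\wedge^2V_0$ and
$\alpha(0)=\alpha$. Pairing with $b$ gives
$P(w)(a,b)=\vol(w\wedge\alpha(w)\wedge v\wedge\beta)$. As $dM=dP$ at $0$, the
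transpose of $dM$ is identified with
\begin{equation}
 m\colon\Sym^2W\lra\wedge^4V_0,\qquad\alpha\beta\mapsto\alpha\wedge\beta.
\end{equation}
Every decomposable vector lies in some $F_v$, and $v\wedge\alpha$ is
decomposable exactly when $\alpha\wedge\alpha=0$. So we must show that $m$ is
injective if and only if $\dim W\le2$ and $\alpha\wedge\alpha\neq0$ for all
non-zero $\alpha\in W$.

These conditions are necessary since $\dim\wedge^4V_0=5$. Assume that they
hold. Every non-zero element of $\Sym^2W$ is then a product $\alpha\beta$.
Suppose that $\alpha\wedge\beta=0$; then $\alpha,\beta$ are independent. The
bivector $\alpha$ is a non-degenerate element of $\wedge^2U$ for a hyperplane
$U\subset V_0$. Write $\beta=\beta_0+e\wedge u$ with $\beta_0\in\wedge^2U$,
$u\in U$, $e\notin U$. We get $\alpha\wedge u=0$, hence $u=0$. Thus $\PP(W)$ is
a line in $\PP(\wedge^2U)$ and it meets the Pl\"ucker quadric, a contradiction.
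\end{proof}

\section{Double covers of EPW-sextics}\label{covers}
We build $X_A$ from the self-duality of $\xi_A$, in the manner
of~\cite{cascat,og,dk}. One local model suffices. Let
$R:=\CC\{u_1,u_2,w_1,\dots,w_n\}$, let $R^+$ and $R^-$ be its even and odd
parts for the involution $(u,w)\mapsto(-u,w)$, and put
$(x,y,z):=(u_1^2,u_1u_2,u_2^2)$.

\begin{lmm}\label{model}
We have
\begin{equation}\label{standard}
 R^+=\CC\{x,y,z,w\}/(xz-y^2),\qquad
 R^-\cong\coker\begin{pmatrix}x&y\\y&z\end{pmatrix}.
\end{equation}
Multiplication gives isomorphisms $R^-\cong\Hom_{R^+}(R^-,R^+)$ and
$R^+\cong\Hom_{R^+}(R^-,R^-)$.
\end{lmm}
\begin{proof}
The description of $R^+$ is clear, and $R^-$ is generated by $u_2,-u_1$. If
$au_2=bu_1$ with $a,b$ even, then $(a,b)=c\,(u_1,u_2)$ with $c$ odd. Hence the
relations are generated by $(x,y)$ and $(y,z)$. Since $R^-$ has rank $1$, a
homomorphism $R^-\to R^{\pm}$ is multiplication by an element $g$ of the
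fraction field of $R$, of the appropriate parity. From $gu_1,gu_2\in R$ we get
$g\in R$.
\end{proof}

\begin{prp}\label{cover}
Let $A\in\LG^0$.
\begin{itemize}
\item[(1)] $Y_A$ is a sextic and $\xi_A\cong\xi_A^{\vee}$. Any such isomorphism
makes $\cO_{Y_A}\oplus\xi_A$ a commutative and associative $\cO_{Y_A}$-algebra,
and different choices give isomorphic algebras.
\item[(2)] The spectrum $X_A$ is smooth, and $X_A\to Y_A$ is \'etale outside a
subset of codimension $2$.
\item[(3)] The deformation class of $X_A$ does not depend on $A$.
\end{itemize}
\end{prp}
\begin{proof}
By Proposition~\ref{transversal}, at a point of $Y_A$ the matrix $M$ is either
$(x)$ or the matrix in~\eqref{standard}, its entries being part of a system of
local coordinates. In particular $\det\lambda_A\neq0$, and
Proposition~\ref{selfdual} gives $\xi_A\cong\xi_A^{\vee}$. In the first case
$Y_A$ is smooth and $\xi_A$ is invertible, so the isomorphism defines an
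\'etale double cover. In the second case the analytic stalks of $\cO_{Y_A}$ and
$\xi_A$ are $R^+$ and $R^-$, with $n=2$. By Lemma~\ref{model} the pairing
$R^-\times R^-\to R^+$ is the product of $R$ times a unit of $R^+$. After
rescaling $R^-$ by a square root of this unit our algebra becomes $R$. The
lemma also gives $\sHom(\xi_A,\xi_A)=\cO_{Y_A}$. Hence two isomorphisms
$\xi_A\cong\xi_A^{\vee}$ differ by a constant, which is absorbed by rescaling
$\xi_A$. This proves~(1) and~(2).

Now let $A$ vary in an open set $U\subset\LG^0$ on which the bundle with fibers
$\wedge^3V/A$ is trivial. We get a divisor $\cY\subset U\times\PP(V)$ and a
sheaf $\xi$ on it, and the proof of~\eqref{dual} gives $\xi\cong\xi^{\vee}$.
The matrix $M$ depends holomorphically on $A$ (keep $B$ fixed), and its entries
have independent differentials along $\PP(V)$. So the preceding paragraph
applies to $\cY$, with the coordinates of $U$ included among the variables
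$w_i$. It yields a double cover of $\cY$ which is smooth and proper over $U$,
with fibers the $X_A$. Since $\LG$ is irreducible, $\LG^0$ is connected,
and~(3) follows.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{proof}
We will use the following standard facts; see~\cite{beau} and Sections~1--2
of~\cite{huy}. Singular cohomology has complex coefficients.
\begin{itemize}
\item[(i)] If $X$ is an irreducible symplectic $4$-fold with symplectic form
$\omega$, then $1,\bar\omega,\bar\omega^2$ is a basis of $H^*(\cO_X)$.
\item[(ii)] For a $K3$ surface $S$ the $4$-fold $S^{[2]}$ is irreducible
symplectic. Beauville's quadratic form $q$ on $H^2(S^{[2]})$ is non-degenerate,
invariant under automorphisms, and satisfies $\int\alpha^4=3q(\alpha)^2$. The
universal subscheme $\cZ\subset S^{[2]}\times S$ induces a map
$\mu\colon H^2(S)\to H^2(S^{[2]})$. Its image is a hyperplane, made of the
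classes pulled back from the symmetric square.
\item[(iii)] An irreducible symplectic manifold $X_0$ has no non-zero
holomorphic vector fields. It has a universal deformation, with irreducible
symplectic fibers $(X_t,\omega_t)$. The period map $t\mapsto[\omega_t]$
identifies the base with an open subset of $\{q=0\}\subset\PP(H^2(X_0))$. A
line bundle of class $h$ extends to the family over the locus where
$\omega_t\in h^{\bot}$.
\end{itemize}
Item~(1) of the theorem is proved in Subsection~\ref{resolution}, and the
following result in Subsection~\ref{quartic}.

\begin{prp}\label{example}
Some irreducible symplectic deformation of $(K3)^{[2]}$ carries an ample
divisor satisfying~\eqref{twelve} and~(a).
\end{prp}

Granting both, we deduce Item~(2). By Item~(1) the example is one of the $X_A$.
By Proposition~\ref{cover} every $X_A$ with $A\in\LG^0$ is therefore a smooth
projective deformation of $(K3)^{[2]}$; in particular it is simply connected.
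Its canonical bundle is trivial, because it covers a sextic and the cover is
\'etale in codimension $1$. The sequence
\begin{equation}
 0\to\Omega^3_{\PP(V)}\lra\cO_{\PP(V)}(-3)^{10}\lra\xi_A\to0
\end{equation}
and Bott's formula give $h^2(\xi_A)=1$ and $h^0(\xi_A(1))=0$. Since
$h^2(\cO_{Y_A})=0$, the space $H^{2,0}(X_A)$ is spanned by a single form
$\omega$, which is anti-invariant for the covering involution. Polarizing the
formula in~(ii) we get
\begin{equation}
 \int\omega^2\beta^2=q(\omega)q(\beta)+2q(\omega,\beta)^2,\qquad
 \beta\in H^2(X_A).
\end{equation}
Here $q(\omega)=0$ because $\omega^4=0$. As $q$ is non-degenerate,
$\omega^2\neq0$. A non-zero section of the trivial canonical bundle vanishes
nowhere, so $\omega$ is symplectic. Finally $H_A^4=2\cdot6$, and
$h^0(\xi_A(1))=0$ gives $H^0(\cO_{X_A}(H_A))=V^{\vee}$. Thus~\eqref{twelve}
and~(a) hold, and Item~(2) is proved.

\subsection{A resolution of $\eta(3)$ and the proof of Item~(1)}
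\label{resolution}
Let $(X,H)$ be as in Item~(1). Identify $|H|^{\vee}$ with $\PP(V)$ and write
$f_*\cO_X=\cO_Y\oplus\eta$ with $\eta$ anti-invariant. At a fixed point of
$\phi$ both eigenspaces of $d\phi$ are isotropic, hence of dimension $2$.
Linearizing $\phi$ we see that at the image of such a point $(\cO_Y,\eta)$ is
the model $(R^+,R^-)$ with $n=2$. At all other points $Y$ is smooth, $f$ is
\'etale and $\eta$ is invertible. By Lemma~\ref{model} multiplication defines
an isomorphism
\begin{equation}\label{etadual}
 \eta\cong\sHom(\eta,\cO_Y).
\end{equation}
Since $f$ is \'etale in codimension $1$ and $K_X$ is trivial, adjunction gives
$\deg Y=6$. The moving part $H'$ of $|H|$ is the pull-back of the hyperplane
class, so it is ample with $H'^4=12=H^4$. The fixed part $E$ satisfies
$E\cdot(H^3+H^2H'+HH'^2+H'^3)=0$, hence $E=0$ and $\cO_X(H)=f^*\cO_Y(1)$.

\begin{prp}\label{beilinson}
There is an exact sequence
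$0\to F\to\cO_{\PP(V)}^{10}\to\eta(3)\to0$.
\end{prp}
\begin{proof}
We have $h^i(\eta(k))=h^i(\cO_X(kH))-h^i(\cO_Y(k))$. Serre duality on $X$ and
on $Y$ gives $h^i(\eta(k))=h^{4-i}(\eta(-k))$, and for $k>0$ Kodaira vanishing
shows that $\eta(k)$ has no higher cohomology. By~(i) the only cohomology of
$\eta$ is $h^2(\eta)=1$, and by~\eqref{twelve} we have $h^0(\eta(1))=0$. Thus
$\chi(\eta(k))$ is an even quartic polynomial with leading coefficient $6/24$,
equal to $1$ at $k=0$ and to $0$ at $k=1$. Therefore
\begin{equation}
 \chi(\eta(k))=\tfrac14(k^2-1)(k^2-4).
\end{equation}
It follows that in the range $-2\le k\le3$ the only non-zero groups are
$H^2(\eta)\cong\CC$ and $H^0(\eta(3))\cong\CC^{10}$.

Beilinson's theorem (\cite{beil}, or Proposition~8.28 of~\cite{huyfm}) attaches
to any coherent sheaf $\theta$ on $\PP^5$ a spectral sequence with
\begin{equation}
 E_1^{p,i}=H^i(\theta(p))\otimes\Omega^{-p}_{\PP^5}(-p),\qquad-5\le p\le0,
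\end{equation}
converging to $\theta$ in degree $0$ and to zero in all other degrees. For
$\theta=\eta(3)$ the only terms are $E_1^{-3,2}\cong F$ and
$E_1^{0,0}\cong\cO_{\PP(V)}^{10}$. So the differential $d_3$ between them is
injective with cokernel $\eta(3)$.
\end{proof}

By~\eqref{extend} the map $F\to\cO_{\PP(V)}^{10}$ is induced by a linear map
$\wedge^3V\to\CC^{10}$. The latter is surjective, being so on a generic $F_v$.
Let $A$ be its kernel. Then $\det\lambda_A$ is a non-zero sextic form vanishing
on $Y$, so $Y_A=Y$ and $\xi_A\cong\eta$. By~\eqref{etadual} and
Proposition~\ref{selfdual}, $A$ is Lagrangian.

We check that $A\in\LG^0$ by Proposition~\ref{transversal}. At $[v]\in Y$ the
size of the matrix $M$ of~\eqref{local} is the dimension of the fiber of
$\eta$. At a smooth point this is $1$, and $dM\neq0$ because $M$ is an equation
of $Y$. At a singular point it is $2$, and by~\eqref{standard} the quadratic
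part of the equation $\det M$ has rank $3$. This quadratic part is
$\det\circ\,dM$, so $dM$ has rank $3$ and is surjective.

Finally, the product of $f_*\cO_X=\cO_{Y_A}\oplus\xi_A$ is given by the
isomorphism~\eqref{etadual}. Hence $X\cong X_A$ over $Y_A$ by
Proposition~\ref{cover}. This proves Item~(1).

\subsection{Proof of Proposition~\ref{example}}\label{quartic}
Let $S\subset\PP^3$ be a smooth quartic without lines, let $X_0:=S^{[2]}$, and
let $G\subset\PP^5$ be the Pl\"ucker quadric of lines in $\PP^3$. Sending a
subscheme $Z$ to the line $\langle Z\rangle$ that it spans gives a finite map
$f_0\colon X_0\to G$ of degree $\binom42=6$. Thus $L_0:=f_0^*\cO_G(1)$ is
ample, and its class $h$ satisfies $h^4=12$.

On the complement of the diagonal in $S\times S$ the bundle $L_0$ pulls back to
$\cO_S(1)\boxtimes\cO_S(1)$, and the Pl\"ucker coordinates to a basis of the
antisymmetric sections. Any section of $L_0$ is a Pl\"ucker coordinate times a
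rational function on $X_0$, so its pull-back is antisymmetric as well.
Therefore $h^0(L_0)=6$.

Beauville's involution $\phi_0$ of $X_0$ sends $Z$ to the divisor
$(\langle Z\rangle\cap S)-Z$ on the line $\langle Z\rangle$. This makes sense
in families, so $\phi_0$ is regular, and $f_0\circ\phi_0=f_0$. Its action on
cohomology is well known~\cite{deb,oginv}.

\begin{clm}\label{minus}
$\phi_0^*$ acts as $-1$ on $h^{\bot}\subset H^2(X_0)$.
\end{clm}
\begin{proof}
Let $\cI\subset G\times S$ be the incidence variety. By the definition of
$\phi_0$ we have an equality of cycles
$\cZ+(\phi_0\times\mathrm{id})^*\cZ=(f_0\times\mathrm{id})^*\cI$. Hence
$1+\phi_0^*$ maps the image of $\mu$ into $f_0^*H^2(G)=\CC h$. An ample class
is not pulled back from the symmetric square, so by~(ii) $h$ and the image of
$\mu$ span $H^2(X_0)$. Since $\phi_0^*$ is an isometry fixing $h$, we conclude
that $1+\phi_0^*$ maps $h^{\bot}$ into $\CC h\cap h^{\bot}=0$.
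\end{proof}

Let $\cX\to T$ be the part of the universal deformation of $X_0$ where
$\omega_t\in h^{\bot}$. We shrink $T$ around $0$ as needed, and identify the
cohomology of all the fibers. By~(iii) the periods $[\omega_t]$ fill an open
subset of a smooth quadric in $\PP(h^{\bot})$, so
\begin{equation}\label{span}
 \text{the classes $\omega_t$, for $t\in T$, span $h^{\bot}$.}
\end{equation}
The bundle $L_0$ deforms to ample bundles $L_t$. By Kodaira vanishing the
spaces $H^0(L_t)$ form a vector bundle of rank $6$. So $f_0$ deforms to finite
maps $f_t\colon X_t\to\PP^5$ given by the complete systems $|L_t|$. Let
$Y_t:=f_t(X_t)$.

By universality $\phi_0$ extends to an involution of the universal family. By
Claim~\ref{minus} this involution fixes the period of every $t\in T$, hence it
fixes $t$. We obtain involutions $\phi_t$ of $X_t$ with
$\phi_t^*\omega_t=-\omega_t$ and $\phi_t^*h=h$. Thus $\phi_t^*L_t\cong L_t$,
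and $f_t\circ\phi_t=\tau_t\circ f_t$ for a continuous family of projectivities
$\tau_t$ with $\tau_t^2=1$ and $\tau_0=1$. In a Lie group the identity is
isolated among the elements of square $1$, so $\tau_t=1$. Hence $f_t$ factors
through $X_t/\langle\phi_t\rangle$ and has even degree onto $Y_t$. Since
$\deg f_t\cdot\deg Y_t=12$ and $Y_t$ is not a hyperplane,
\begin{equation}\label{degrees}
 \deg Y_t\in\{2,3,6\}.
\end{equation}

To exclude degree $2$ we restrict the periods to a surface. This is in the
spirit of Voisin's criterion for deforming Lagrangian
subvarieties~\cite{voisin}, although we do not use that criterion.

\begin{clm}\label{sextic}
$Y_t$ is a sextic for some $t\in T$.
\end{clm}
\begin{proof}
Suppose that $Y_{t_n}$ is a cubic for a sequence $t_n\to0$. After passing to a
subsequence, suitably scaled equations converge to a non-zero cubic form. Each
zero of this form is a limit of points of the $Y_{t_n}$, so it lies on $G$ by
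properness of $\cX\to T$. The cubic form is then a power of the equation of
$G$, which is absurd.

So if the claim fails we may assume that every $Y_t$ is a quadric. Its equation
spans the kernel of $\Sym^2H^0(L_t)\to H^0(L_t^2)$ and therefore varies
holomorphically. Since $G$ is smooth, after a linear change of coordinates
depending on $t$ we have $Y_t=G$ for all $t$. Let $C$ be a smooth plane section
of $S$, and let $\Pi\subset G$ parametrize the lines in the plane of $C$. The
class $c:=f_t^*[\Pi]$ is independent of $t$ and has type $(2,2)$ on each $X_t$,
so
\begin{equation}\label{type}
 \int\omega_t^2\,c=\int\omega_t\,h\,c=0.
\end{equation}
On $X_0$ we have $f_0^{-1}(\Pi)=C^{(2)}$, so $c$ is a positive multiple of
$[C^{(2)}]$.

Let $r\colon H^2(X_0)\to H^2(C^{(2)})$ be restriction. Let $\ell:=r(h)$ and let
$\gamma$ be the class of the curve $p+C$, for $p\in C$. Since
$r(\mu(\alpha))=(\int_C\alpha)\gamma$, the image of $r$ is spanned by $\gamma$
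and $\ell$. We have
\begin{equation}
 \gamma^2=1,\qquad\gamma\cdot\ell=3,\qquad\ell^2=6.
\end{equation}
Indeed two curves $p+C$ and $p'+C$ meet transversely in one point, projection
of $C$ from $p$ has degree $3$, and $C^{(2)}\to\Pi$ has degree $6$. Thus $r$
has rank $2$. The orthogonal of $\ell$ in its image is spanned by
$\ell-2\gamma$, whose square is $-2$. By~\eqref{type} the class $r(\omega_t)$
is orthogonal to $\ell$ and has square zero, so it vanishes. All the $\omega_t$
then lie in $\ker r$, which has codimension $2$. This
contradicts~\eqref{span}.
\end{proof}

Choose $t$ as in the claim. The induced map
$\nu\colon\overline X:=X_t/\langle\phi_t\rangle\to Y_t$ is finite and
birational, and it remains to show that it is an isomorphism. The class
$\bar\omega_t^2$ is $\phi_t$-invariant, so $H^4(\nu_*\cO_{\overline X})\neq0$.
The dualizing sheaf of the sextic $Y_t$ is trivial, hence Serre duality gives a
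non-zero map $\rho\colon\nu_*\cO_{\overline X}\to\cO_{Y_t}$. Both sheaves are
torsion-free of rank $1$, so $\rho$ is injective and $\rho(1)$ is a non-zero
constant. Therefore $1$ generates $\nu_*\cO_{\overline X}$, i.e.~$\nu$ is an
isomorphism. Thus $(X_t,L_t)$ satisfies~\eqref{twelve} and~(a). This proves
Proposition~\ref{example}, and with it Theorem~\ref{mainthm}.

\begin{rmk}
The same argument recovers the local completeness of the family of the
$(X_A,H_A)$, which is deduced in~\cite{og} from~\cite{ognum}. Take $X_0=X_A$.
The invariant part of $H^2(X_A)$ is $H^2(Y_A)$, which is spanned by the
hyperplane class by Lefschetz's theorem. So Claim~\ref{minus} holds, and we
get~\eqref{degrees} as before. Since $Y_0$ is an irreducible sextic, the limit
argument in the proof of Claim~\ref{sextic} excludes both quadrics and cubics
for small $t$. Hence every small deformation of $(X_A,H_A)$
satisfies~\eqref{twelve} and~(a), and Item~(1) of the theorem applies to it.
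\end{rmk}

\end{document}
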